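\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Char}{\operatorname{Char}}

\allowdisplaybreaks

\title[Zero solutions supported in slabs and tubes]{Zero solutions supported in slabs and tubes: sharp conditions on the principal part, solvability, and Runge approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
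Cia\'s and Kalmes proved that a constant coefficient operator $P(D)$ which is orthogonally degenerate on a subspace $Z$ has smooth zero solutions supported in thin tubes around $Z^\perp$. We construct such solutions, with prescribed values on $Z$ and exactly prescribed support, under a much weaker algebraic condition on the principal part $P_m$. For slabs, i.e.~for $\dim Z=1$, the condition says that every irreducible factor of $P_m$ vanishes on $Z$.

We also prove a converse. If $Z$ is the characteristic cone and is a line or a hyperplane, or if it is the characteristic cone of a second order operator, our condition holds precisely when zero solutions supported in a tube exist for all lower order terms.

As applications, we characterize $P$-convexity for supports for a class containing all operators with a linear characteristic cone of constant multiplicity, and we determine the principal parts with a single characteristic direction for which the analogue of the Lax-Malgrange Theorem holds. Finally, we disprove a conjecture of Cia\'s and Kalmes on Runge pairs for smooth Whitney jets.
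\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Which closed sets are supports of solutions of a homogeneous partial differential equation? This question lies behind many necessary conditions in the theory of solvability and approximation, since a zero solution with thin support can be cut off to give a test function $\varphi$ for which $P(D)\varphi$ has a much smaller support than $\varphi$. Let $P$ be a polynomial on $\R^d$ with principal part $P_m$, and let $\Char(P)=\{\xi\in\R^d\colon P_m(\xi)=0\}$ be its characteristic cone. By a theorem of H\"ormander \cite[Theorem 8.6.7]{Hor1}, every characteristic half space is the support of a smooth zero solution, whatever the lower order terms are. For supports in a tube $Z^\perp+B(0,R)$, where $Z$ is a subspace, Holmgren's Theorem forces $Z\subset\Char(P)$, but this is not sufficient. The case of a hyperplane $Z$ was settled by Cohoon \cite{Cohoon}. For $\dim Z=1$, where the tube is a slab, an existence theorem is due to Kalmes \cite[Theorem 5]{Kalmes21}. The most general result known to us is the recent one of Cia\'s and Kalmes \cite[Theorem 9]{CK}. They assume that $P$ is \emph{orthogonally degenerate} on $Z$, which means that for some $\theta\in Z^\perp$ and $c\neq0$
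\begin{equation}\label{eq:degenerate}
P_m(z+t\theta)=ct^m,\qquad z\in Z,\ t\in\R,
\end{equation}
and they obtain, for $0<\delta<\epsilon$, a zero solution whose support lies between the tubes of radii $\delta$ and $\epsilon$ and which is real analytic in the smaller one. This covers all semi-elliptic operators. For a smooth cubic in three variables, however, \eqref{eq:degenerate} holds only at the inflection points.

The purpose of this article is to replace \eqref{eq:degenerate} by a weaker condition and to show that, in several basic cases, the new condition cannot be weakened further. In Section \ref{sec:existence} we introduce \emph{weak degeneracy}, which is expressed by a single polynomial identity. Under this hypothesis, every function $\phi$ on $Z$ from a suitable non-quasianalytic Gevrey class extends to a zero solution with support $\supp\phi+Z^\perp$ (Theorem \ref{th:existence}). As in \cite{Kalmes21,CK}, the solution is a power series with Gevrey coefficients. It does not come from a non-characteristic Cauchy problem, however, but from an explicit division by all powers of $P_m$.

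Section \ref{sec:necessity} is devoted to the converse. For $\dim Z=1$, weak degeneracy means that every irreducible factor of $P_m$ vanishes on $Z$. In particular, if $P_m$ is irreducible, every characteristic slab is the support of a zero solution. When $Z$ is a line or a hyperplane, and when $m\leq2$, we show that weak degeneracy is necessary and sufficient for the conclusion of Theorem \ref{th:existence} to hold for all lower order terms. If moreover $Z=\Char(P)$ and weak degeneracy fails, then $P_m(D)u=u$ has no non-trivial distribution solution supported in a tube (Theorem \ref{th:characterization}). For $d\leq3$ these cases are exhaustive. For $2\leq\dim Z\leq d-2$ and $m\geq3$ we obtain only a partial converse; see Proposition \ref{prop:symbols} and Remark \ref{rem:open}.

By Malgrange \cite{Malgrange}, $P(D)$ is surjective on the smooth functions on an open set $X$ if and only if $X$ is $P$-convex for supports. For operators with a linear characteristic cone, this property has been characterized by a minimum principle for the boundary distance when the cone is a line \cite[Corollary 5]{Kalmes19} and when \eqref{eq:degenerate} holds on it \cite[Corollary 21]{CK}. In Section \ref{sec:convexity} we extend both results, using a pointwise form of weak degeneracy which holds whenever the characteristics have constant multiplicity. We also show that the characterization is false without any hypothesis of this kind.

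In Section \ref{sec:Runge} we consider operators with a single characteristic direction. We prove that the geometric description of Runge pairs from \cite{Kalmes21,CK} is valid for all lower order terms exactly when $P_m$ has no elliptic factor, and we show that \cite[Conjecture 30]{CK} fails for the heat operator. An appendix contains the proof of a lemma on polynomials.

For standard notation and facts concerning distributions and partial differential operators we refer to \cite{Hor1,Hor2}.

\section{Smooth zero solutions for weakly degenerate operators}\label{sec:existence}

The goal of this section is our existence result, Theorem \ref{th:existence}. We begin by fixing notation for the whole paper.

Let $P\in\C[\xi_1,\ldots,\xi_d]$ have degree $m\geq1$, let $D=-i\partial$ and $\check P(\xi)=P(-\xi)$, and let $\mathscr{E}_P(X)$ be the kernel of $P(D)$ in the space $\mathscr{E}(X)$ of smooth functions on $X$. Let $Z\neq\{0\}$ be a subspace contained in $\Char(P)$, and put $l=\dim Z$ and $n=d-l$. After an orthogonal change of variables, $Z=\R^l\times\{0\}$, which we identify with $\R^l$. We write $x=(x',x'')$, $\xi=(\xi',\xi'')$ and $D=(D',D'')$, and we denote $\xi'$ by $z$ when it is an indeterminate or complex. Open balls in $\R^k$ are denoted by $B_k(p,r)$, and $\langle\cdot,\cdot\rangle$ is the standard bilinear form. A function on $\omega\times\R^n$ is \emph{entire along $Z^\perp$} if it extends to a smooth function on $\omega\times\C^n$ which is holomorphic in $x''$.

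The Gevrey class $G^s(\omega)$ consists of all $\phi\in\mathscr{E}(\omega)$ which on each compact set satisfy $|D^\alpha\phi|\leq C^{1+|\alpha|}|\alpha|!^s$ for some $C$ and all $\alpha$. For a Laurent polynomial $p$, the sum of the moduli of its coefficients is denoted by $\|p\|$. This norm is submultiplicative.

\begin{definition}\label{def:weak}
For $\theta=(\theta_1,\theta_2)\in\C^n\times\C^n$ and a polynomial $H$ on $\C^d$, let
\[H^\theta(z,w)=H(z,w_1\theta_1+w_2\theta_2)\in\C[z,w_1,w_2].\]
A homogeneous polynomial $h\in\C[z]\setminus\{0\}$ is a \emph{multiplier} for $P$ if there are $\theta$, $\kappa\in\N$, and $a_0,a_1,a_2\in\C[z,w_1,w_2]$ such that
\begin{equation}\label{eq:identity}
h(z)\,(w_1w_2)^\kappa=a_0P_m^\theta+a_1w_1^{\kappa+1}+a_2w_2^{\kappa+1}.
\end{equation}
We call $P$ \emph{weakly degenerate on $Z$} if $1$ is a multiplier, and \emph{weakly degenerate at $N\in Z$} if there is a multiplier $h$ with $h(N)\neq0$.
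\end{definition}

These notions depend only on $P_m$ and $Z$, and they are the same for $P$ and $\check P$. Non-constant multipliers will be used only in Section \ref{sec:convexity}.

\begin{example}\label{ex:weak}
(i) If $P_m(z,t\theta_1)=ct^m$ for some $\theta_1\in\C^n$ and $c\neq0$, then \eqref{eq:identity} holds with $h=1$, $\theta_2=0$, $\kappa=m$ and $a_1=a_2=0$. Thus orthogonally degenerate polynomials are weakly degenerate.

(ii) The polynomial $\xi_1\xi_3^3+\xi_2\xi_4^3+\xi_3^2\xi_4^2$ is weakly degenerate on $\R^2\times\{0\}$, with $\kappa=2$. It is not covered by (i).

(iii) Let $\mu\geq1$ be the lowest degree in $\xi''$ of a monomial of $P_m$, and let $P^0$ be the sum of the terms of this degree. For $N\in Z$, the order of vanishing of $P_m$ at $N$ equals $\mu$ if and only if $P^0(N,\theta_1)\neq0$ for some $\theta_1$. In this case put $\theta_2=0$ and $h=P^0(\cdot,\theta_1)$. Then $P_m^\theta=hw_1^\mu+Hw_1^{\mu+1}$ for a polynomial $H$, and multiplication by $w_2^\mu$ gives \eqref{eq:identity}. Hence $P$ is weakly degenerate at $N$. Since the order equals $\mu$ for generic $N$, we conclude that if the order of vanishing of $P_m$ is constant on $Z\setminus\{0\}$, then $P$ is weakly degenerate at every $N\in Z\setminus\{0\}$.
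\end{example}

For $h=1$, identity \eqref{eq:identity} says that the class $1/(w_1w_2)$ vanishes in the second local cohomology module of $\C[z,w]/(P_m^\theta)$ with respect to $(w_1,w_2)$. It is known from the theory of solid closure that the whole module then vanishes; see Hochster \cite{Hochster} and Brenner \cite{Brenner}. We need a quantitative form of this phenomenon, and the next lemma provides it.

\begin{lemma}\label{lem:Lagrange}
For $\kappa\in\N$ there are $C\geq1$ and polynomials $\varphi_j\in\C[X]$, $H_j\in\C[X,Y]$, $j\in\N_0$, such that $H_0=1$, $\deg H_j\leq2\kappa j$, $\|H_j\|\leq C^j$, $\varphi_j$ is divisible by $X^{\kappa j+1}$, and
\begin{equation}\label{eq:recursion}
(1-X-Y)H_{j+1}(X,Y)=H_j(X,Y)-\varphi_j(X)-\varphi_j(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta(t)=c\int_0^t\sigma^\kappa(1-\sigma)^\kappa\,d\sigma$, normalized by $\vartheta(1)=1$. This polynomial has degree $2\kappa+1$, is divisible by $t^{\kappa+1}$, and satisfies $\vartheta(t)+\vartheta(1-t)=1$. For each $A\in\C[X][[T]]$ the equation $\tau=A+T\vartheta(\tau)$ has exactly one solution in $\C[X][[T]]$, because its right hand side is a $T$-adic contraction. By Lagrange's inversion formula this solution is $\sum_{j\geq0}\varphi_j(A)T^j$, where
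\[\varphi_0(X)=X,\qquad\varphi_j(X)=\frac1{j!}\Big(\frac{d}{dX}\Big)^{j-1}\vartheta(X)^j,\quad j\geq1.\]
Thus $X^{\kappa j+1}$ divides $\varphi_j$, $\deg\varphi_j\leq2\kappa j+1$, and $\|\varphi_j\|\leq(2^{2\kappa+1}\|\vartheta\|)^j$.

Put $Y=1-X-T$. If $\tau=X+T\vartheta(\tau)$, then $1-\tau=Y+T\vartheta(1-\tau)$. By uniqueness,
\[\sum_{j\geq0}\big(\varphi_j(X)+\varphi_j(Y)\big)T^j=1.\]
Therefore
\[H_j:=T^{-j}\Big(1-\sum_{k<j}\big(\varphi_k(X)+\varphi_k(Y)\big)T^k\Big)\]
is a polynomial in $X,T$ of degree at most $2\kappa j$, whose norm grows at most exponentially in $j$. Substituting $T=1-X-Y$ multiplies the norm by at most $3^{2\kappa j}$, and \eqref{eq:recursion} is immediate from the definition.
\end{proof}

We now carry out the construction for an arbitrary multiplier.

\begin{proposition}\label{prop:construction}
Let $h$ be a multiplier for $P$ of degree $\nu$. There are $s_0>1$, $L\in\N$, and $c_j\in\C[z]$ with $\deg c_j<\nu Lj$, $j\in\N$, with the following property. Let $1\leq s<s_0$, let $\omega\subset\R^l$ be open, and let $\phi_k\in\mathscr{E}(\omega)$, $k\in\N_0$, satisfy
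\begin{equation}\label{eq:chain}
h(D')\phi_{k+1}=\phi_k,\qquad\sup_K|D^\alpha\phi_k|\leq C_K^{1+k+|\alpha|}\frac{|\alpha|!^s}{(\nu k)!}
\end{equation}
for all $k,\alpha$ and all compact $K\subset\omega$. Then there is $v\in\mathscr{E}_P(\omega\times\R^n)$, entire along $Z^\perp$, such that
\begin{equation}\label{eq:trace}
v(\cdot,0)=\phi_0+\sum_{j\geq1}c_j(D')\phi_{Lj}
\end{equation}
with locally uniform convergence. Moreover, for open $\omega_0\subset\omega$, the function $v$ vanishes on $\omega_0\times\R^n$ if all $\phi_k$ vanish on $\omega_0$, and it is real analytic there if \eqref{eq:chain} holds on $\omega_0$ with $s=1$.
\end{proposition}

\begin{proof}
Let $Q=P_m^\theta$ and $r=Q-P^\theta$, so that $Q(z,0)=0$ and $\deg r\leq m-1$. Passing to homogeneous parts, we may assume that all terms in \eqref{eq:identity} are homogeneous of the same degree. In the ring $\mathscr{L}=\C[z,h^{-1},w_1^{\pm1},w_2^{\pm1}]$ we define
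\[A_0=\frac{a_0}{h(w_1w_2)^\kappa},\qquad A_1=\frac{a_1w_1}{hw_2^\kappa},\qquad A_2=\frac{a_2w_2}{hw_1^\kappa},\qquad F_j=A_0^jH_j(A_1,A_2).\]
Then $F_j$ is homogeneous of degree $-mj$. Since $QA_0=1-A_1-A_2$, \eqref{eq:recursion} yields
\begin{equation}\label{eq:division}
QF_{j+1}=F_j-A_0^j\varphi_j(A_1)-A_0^j\varphi_j(A_2).
\end{equation}
Because $X^{\kappa j+1}$ divides $\varphi_j$, only strictly positive powers of $w_1$ occur in $A_0^j\varphi_j(A_1)$, and only strictly positive powers of $w_2$ occur in $A_0^j\varphi_j(A_2)$.

For $F=h^{-k}\sum_{\beta\in\mathbb{Z}^2}p_\beta(z)w^{-\beta}\in\mathscr{L}$, with polynomials $p_\beta$, we set
\[\mathscr{B}F(x',y)=\sum_{\beta\in\N_0^2}\frac{(iy)^\beta}{\beta!}\,p_\beta(D')\phi_k(x'),\qquad(x',y)\in\omega\times\C^2.\]
By \eqref{eq:chain} this does not depend on the choice of $k$. Checking on the generators $z_1,\ldots,z_l,w_1,w_2$, we see that $\mathscr{B}(pF)=p(D',D_y)\mathscr{B}F$ for all $p\in\C[z,w]$. The last two terms of \eqref{eq:division} lie in the kernel of $\mathscr{B}$. Hence the functions $V_j=\mathscr{B}(r^jF_j)$ satisfy
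\begin{equation}\label{eq:Neumann}
V_0=\phi_0,\qquad Q(D',D_y)V_0=0,\qquad Q(D',D_y)V_{j+1}=r(D',D_y)V_j.
\end{equation}

We next show that $V=\sum_jV_j$ converges. Let $L=2\kappa+1$. By Lemma \ref{lem:Lagrange}, $h^{Lj}r^jF_j$ is a polynomial in $z,w_1^{\pm1},w_2^{\pm1}$ whose exponents are $O(j)$ and whose norm grows at most exponentially. Each of its monomials has total degree at most $\nu Lj+(m-1)j-mj$. Thus there is $M>1$, independent of $j$ and of the $\phi_k$, such that
\[V_j=\sum_{\alpha\in\N_0^l,\,\beta\in\N_0^2}c_{j\alpha\beta}\,D^\alpha\phi_{Lj}(x')\frac{(iy)^\beta}{\beta!},\qquad\sum_{\alpha,\beta}|c_{j\alpha\beta}|\leq M^j,\]
where $c_{j\alpha\beta}=0$ unless
\begin{equation}\label{eq:exponents}
|\alpha|\leq Mj,\qquad|\beta|\leq Mj,\qquad|\alpha|\leq\nu Lj+|\beta|-j.
\end{equation}
Let $(x',y)$ range over a compact set and let $j\geq1$. We use
\[|\alpha+\gamma|!\leq2^{|\alpha|+|\gamma|}(Mj)^{|\alpha|}|\gamma|!\quad\text{and}\quad 1/k!\leq e^jj^{-k},\ k\in\N_0.\]
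Together with \eqref{eq:chain} and \eqref{eq:exponents}, this gives a constant $C$ such that for all $\gamma\in\N_0^l$
\begin{align*}
|D'^\gamma V_j(x',y)|&\leq C^{j+|\gamma|}|\gamma|!^s\max_{c_{j\alpha\beta}\neq0}j^{\,s|\alpha|-\nu Lj-|\beta|}\\
&\leq C^{j+|\gamma|}|\gamma|!^s\,j^{((s-1)M-1)j}.
\end{align*}
For $s<s_0:=1+1/M$ this is summable in $j$. Consequently $V$ is smooth on $\omega\times\C^2$ and holomorphic in $y$. By Cauchy's estimates in $y$, it is real analytic over any open set on which one may take $s=1$. Summing \eqref{eq:Neumann} we obtain $P^\theta(D',D_y)V=0$. By the chain rule,
\[v(x)=V\big(x',\langle x'',\theta_1\rangle,\langle x'',\theta_2\rangle\big)\]
solves $P(D)v=0$. It has all the asserted properties, with $c_j(z)=\sum_\alpha c_{j\alpha0}z^\alpha$.
\end{proof}

By Example \ref{ex:weak} (i), the following theorem contains \cite[Theorem 9]{CK}.

\begin{theorem}\label{th:existence}
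Let $P$ be weakly degenerate on $Z$. There is $s_0>1$ such that for $1\leq s<s_0$ and every $\phi\in G^s(\R^l)$ there is $v\in\mathscr{E}_P(\R^d)$, entire along $Z^\perp$, with
\begin{enumerate}[{\upshape(i)}]
\item $v(\cdot,0)=\phi$,
\item $\supp v=\supp\phi\times\R^n$,
\item $v$ is real analytic on $\omega_0\times\R^n$ whenever $\phi$ is real analytic on the open set $\omega_0$.
\end{enumerate}
In particular, for every $\epsilon>0$ there is $v\in\mathscr{E}_P(\R^d)$ with $\supp v=Z^\perp+\overline{B(0,\epsilon)}$ which is real analytic on $Z^\perp+B(0,\epsilon)$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:construction} with $h=1$ and $\phi_k=\phi$. As $\nu=0$, all $c_j$ vanish. This gives (i), (iii) and the inclusion ``$\subset$'' in (ii). If $\phi(x')\neq0$, then $v(x',\cdot)$ is a non-zero entire function, so $\{x'\}\times\R^n\subset\supp v$. This proves (ii). For the last assertion, take $1<s<s_0$ and the $G^s$ function which equals $\exp(-(\epsilon^2-|x'|^2)^{-1/(s-1)})$ on $B_l(0,\epsilon)$ and vanishes elsewhere.
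\end{proof}

\section{A characterization of principal parts admitting zero solutions with partially bounded support}\label{sec:necessity}

In this section we examine the necessity of weak degeneracy. By a \emph{tube solution} for $P$ we mean a distribution $u\neq0$ on $\R^d$ with $P(D)u=0$ and $\supp u\subset B_l(0,R)\times\R^n$ for some $R$.

\begin{definition}\label{def:obstructed}
We call $P_m$ \emph{obstructed on $Z$} if there are $C_0\geq1$ and homogeneous polynomials $f_\alpha\in\C[\xi'']$ of degree $|\alpha|$, $\alpha\in\N_0^l$, with $f_0=1$ and $\|f_\alpha\|\leq C_0^{|\alpha|}$, such that
\[f(x',\xi'')=\sum_\alpha f_\alpha(\xi'')\frac{(-ix')^\alpha}{\alpha!}\quad\text{satisfies}\quad P_m(-D',\xi'')f=0.\]
\end{definition}

The following dichotomy is proved in Appendix \ref{appendix}. Factorizations are always taken over $\C$.

\begin{lemma}\label{lem:dichotomy}
Consider one of the following conditions.
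\begin{enumerate}[{\upshape(a)}]
\item In case $l=1$: every irreducible factor of $P_m$ vanishes on $Z$.
\item In case $n=1$ or $m\leq2$: $P_m(z,t\theta_1)=ct^m$ for some $\theta_1\in\C^n$ and $c\neq0$.
\end{enumerate}
If the condition holds, $P$ is weakly degenerate on $Z$. If it fails, $P_m$ is obstructed on $Z$.
\end{lemma}

Let $u$ be smooth on $\R^l\times B_n(0,T)$ and vanish for $|x'|\geq R$. We consider the moments
\[\mu_{\alpha\beta}=\int_{\R^l}x'^\alpha\,(D''^\beta u)(x',0)\,dx'\]
and, for $\epsilon>0$, the growth condition
\begin{equation}\label{eq:moments}
\exists\,C>0\ \forall\,k\in\N\ \forall\,|\alpha|,|\beta|\leq k\colon\quad|\mu_{\alpha\beta}|\leq C(\epsilon k)^k.
\end{equation}

\begin{proposition}\label{prop:obstruction}
Let $P_m$ be obstructed on $Z$, let $\lambda\neq0$, and let $0<\epsilon<1/(e\,lC_0)$. If $u$ is as above, satisfies \eqref{eq:moments}, and $P_m(D)u=\lambda u$, then $u(\cdot,0)=0$.
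\end{proposition}

\begin{proof}
Let $\mathscr{F}$ be the space of power series $g=\sum g_{\alpha\beta}x'^\alpha\xi''^\beta$ for which there is $C\in\N$ such that $g_{\alpha\beta}=0$ for $|\beta|>|\alpha|+C$ and
\[\sum_{|\alpha|=k}\sum_\beta|g_{\alpha\beta}|\leq C(1+k)^C\frac{(lC_0)^k}{k!},\qquad k\in\N_0.\]
This space contains $f$, and it is invariant under $D'$ and under multiplication by polynomials. By \eqref{eq:moments}, for $g\in\mathscr{F}$ the series
\[\Phi_g(t)=\sum_{\alpha,\beta}g_{\alpha\beta}\,\mu_{\alpha\beta}\,t^{|\alpha|}\]
converges absolutely in the disc $|t|<1/(e\,lC_0\epsilon)$, which contains $1$. Put $\mathscr{Q}=P_m(-D',\xi'')$. Integration by parts gives $\Phi_{\mathscr{Q}g}(1)=\lambda\Phi_g(1)$ for monomials $g$, and hence for all $g\in\mathscr{F}$. Since $\lambda\neq0$, it follows that $\Phi_g(1)=0$ for all $g$ in
\[\mathscr{N}=\{g\in\mathscr{F}\colon\mathscr{Q}^kg=0\text{ for some }k\}.\]

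The space $\mathscr{N}$ is invariant under $D'$ and under multiplication by polynomials in $\xi''$. It is also invariant under multiplication by $x_j$, $j\leq l$, because
\[\mathscr{Q}^{k+1}(x_jg)=x_j\mathscr{Q}^{k+1}g+(k+1)[\mathscr{Q},x_j]\mathscr{Q}^kg.\]
Thus it is invariant under the Euler operator $E=\sum_{j\leq l}x_j\partial_j$. For $g\in\mathscr{N}$ and all $k$ we obtain
\[\Big(t\frac{d}{dt}\Big)^k\Phi_g(1)=\Phi_{E^kg}(1)=0,\]
so $\Phi_g$ vanishes identically. For $g=x'^\alpha f\in\mathscr{N}$, the coefficient of $t^{|\alpha|}$ in $\Phi_g$ is $\mu_{\alpha0}$. Hence all moments of the compactly supported function $u(\cdot,0)$ are zero.
\end{proof}

If $u$ is entire along $Z^\perp$, Cauchy's estimates give $|\mu_{\alpha\beta}|\leq C_AR^{|\alpha|}|\beta|!A^{-|\beta|}$ for every $A>0$, so \eqref{eq:moments} holds for every $\epsilon$. When $Z$ is the whole characteristic cone, no such assumption is needed. The proof uses the cut-off technique of \cite[Theorem 8.6.1]{Hor1}.

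\begin{lemma}\label{lem:moments}
Let $Z=\Char(P)$ and $R,\epsilon>0$. There is $T>0$ such that \eqref{eq:moments} holds for every $u\in\mathscr{E}_P(\R^l\times B_n(0,T))$ which vanishes for $|x'|\geq R$.
\end{lemma}

\begin{proof}
Let $\eta>0$, to be chosen below. Since $P_m$ has no real zeros outside $Z$, there is $C_1\geq1$ such that $P(\xi)\neq0$ and $|\partial^\gamma P(\xi)|\leq(C_1/|\xi|)^{|\gamma|}|P(\xi)|$ on
\[\Gamma=\{\xi\in\R^d\colon|\xi''|\geq\max(\eta|\xi'|,C_1)\}.\]
By \cite[Theorem 1.4.2]{Hor1} there are $\chi_k\in\mathscr{D}(B_n(0,T/2))$, equal to $1$ near $0$, with $|D^\gamma\chi_k|\leq(C_2k/T)^{|\gamma|}$ for $|\gamma|\leq mk$, where $C_2$ depends only on $m,n$. We set $T=e^nC_1C_2/\eta$.

Fix $\xi\in\Gamma$, and let $S=1-P(\xi',\xi''-D'')/P(\xi)$ and $t=C_1C_2k/(T|\xi|)$. The equation $P(D)u=0$ implies $\widehat{\chi u}(\xi)=\widehat{(S\chi)u}(\xi)$ for every test function $\chi(x'')$. As $S$ has no constant term, for $t\leq1$ we have
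\[|S^k\chi_k|\leq\Big(\sum_{1\leq|\gamma|\leq m}t^{|\gamma|}/\gamma!\Big)^k\leq(e^nt)^k=(\eta k/|\xi|)^k.\]
Hence $|\widehat{\chi_ku}(\xi)|\leq C_u(\eta k/|\xi|)^k$, where $C_u$ is the integral of $|u|$ over $|x''|\leq T/2$. For $t>1$ this is trivially true. Using the bound $C_u$ outside $\Gamma$, we get for $k\geq C_1/\eta$
\begin{equation}\label{eq:Fourier}
\max(1,|\xi''|)^k\,|\widehat{\chi_ku}(\xi)|\leq C_u(\eta k)^k(1+|\xi'|/k)^k,\qquad\xi\in\R^d.
\end{equation}

Similarly, choose $\psi_k\in\mathscr{D}(B_l(0,R+1))$, equal to $1$ on $B_l(0,R)$, with $|D^\gamma\psi_k|\leq(C_3k)^{|\gamma|}$ for $|\gamma|\leq k+l+1$. For these $\gamma$ and $|\alpha|\leq k$, Leibniz' rule gives $|D^\gamma(x'^\alpha\psi_k)|\leq(R+1)^k((C_3+1)k)^{|\gamma|}$. Therefore
\[|\widehat{x'^\alpha\psi_k}(\xi')|\leq C_4^k(1+|\xi'|/k)^{-k-l-1},\]
with $C_4$ depending only on $R,l$. If also $|\beta|\leq k-n-1$, then by \eqref{eq:Fourier}
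\[|\mu_{\alpha\beta}|=(2\pi)^{-d}\Big|\int\widehat{x'^\alpha\psi_k}(-\xi')\,\xi''^\beta\,\widehat{\chi_ku}(\xi)\,d\xi\Big|\leq C_u'\,k^l(C_4\eta k)^k.\]
Replacing $k$ by $k+n+1$, we obtain \eqref{eq:moments} provided $\eta<\epsilon/C_4$.
\end{proof}

We can now prove the converse of Theorem \ref{th:existence}. The case $n=1$ goes back to Cohoon \cite{Cohoon}.

\begin{theorem}\label{th:characterization}
Assume that $Z$ is a line, or that $Z$ is a hyperplane, or that $m\leq2$. Then the following are equivalent.
\begin{enumerate}[{\upshape(i)}]
\item The corresponding condition of Lemma \ref{lem:dichotomy} holds.
\item $P_m$ is weakly degenerate on $Z$.
\item The conclusion of Theorem \ref{th:existence} holds for every polynomial with principal part $P_m$.
\item $P_m-1$ has a tube solution which is entire along $Z^\perp$.
\end{enumerate}
If $Z=\Char(P)$, they are also equivalent to each of the following.
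\begin{enumerate}
\item[{\upshape(v)}] Every polynomial with principal part $P_m$ has a tube solution.
\item[{\upshape(vi)}] $P_m-1$ has a tube solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:dichotomy} and Theorem \ref{th:existence} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii), while (iii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v)$\Rightarrow$(vi) are trivial. Suppose that (i) fails, so that $P_m$ is obstructed. Let $u$ be as in (iv) or, if $Z=\Char(P)$, as in (vi). In the latter case we may assume after regularization that $u$ is smooth. Every translate of $u$ along $Z^\perp$ satisfies \eqref{eq:moments} for all $\epsilon$, by Cauchy's estimates or by Lemma \ref{lem:moments}, respectively. Proposition \ref{prop:obstruction} now yields the contradiction $u=0$.
\end{proof}

\begin{corollary}\label{cor:slabs}
Let $P_m$ be irreducible, $N\in\Char(P)\setminus\{0\}$, and $a<b$. Then the slab $\{x\colon a\leq\langle x,N\rangle\leq b\}$ is the support of some $v\in\mathscr{E}_P(\R^d)$ which is real analytic in its interior.
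\end{corollary}

For $P_3=\xi_1^3+\xi_2^3+\xi_3^3$, the corollary applies to a continuum of characteristic directions, of which only three satisfy \eqref{eq:degenerate}. The next example shows that the hypothesis $Z=\Char(P)$ cannot be omitted in the implication (vi)$\Rightarrow$(i). It uses the Schwarz function of a curve, see \cite{Shapiro}.

\begin{example}\label{ex:wild}
In $\R^3$ let $\zeta=x_3+ix_1$, $Z=\R e_1$, and $P_2(D)=\partial_2\partial_{\bar\zeta}$. The factor $\xi_3+i\xi_1$ of $P_2$ does not vanish on $Z$. Nevertheless $P_2-1$ has a tube solution.

Indeed, consider the entire function $g(t)=\int_0^t(1-e^{i\sigma})\sigma^{-1}d\sigma$ on $\Pi=\{\operatorname{Im}t\geq1\}$. There $g(t)-\log t$ is bounded. As a function of $\log t$, which ranges over a closed convex set, $g$ has derivative $1-e^{it}$, and $|e^{it}|\leq1/e$. Hence $g$ maps $\Pi$ conformally onto a closed set $G$ with analytic boundary on which $\operatorname{Im}\zeta$ is bounded. The function $S$ defined by $S(g(t))=\overline{g(\bar t+2i)}$ is holomorphic on $G$, and $S(\zeta)=\bar\zeta$ on $\partial G$. Let
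\[u(x)=\mathbf{1}_G(\zeta)\sum_{k\geq0}\frac{x_2^k\,(\bar\zeta-S(\zeta))^k}{k!^2}.\]
Then $\partial_2u$ is continuous across $\partial G$, and termwise differentiation gives $\partial_{\bar\zeta}\partial_2u=u$.
\end{example}

For arbitrary $Z$ there is a converse for solutions of the special form constructed above. An \emph{extension symbol} for $P$ is a series
\[U=\sum_{\alpha,\gamma}u_{\alpha\gamma}z^\alpha\frac{(ix'')^\gamma}{\gamma!}\quad\text{with}\quad P(z,D'')U=0,\]
such that $u_{00}=1$ and, for some $C$ and $\rho<1$, $|u_{\alpha\gamma}|\leq C^{|\gamma|}$ and $u_{\alpha\gamma}=0$ for $|\alpha|>\rho|\gamma|$. For $\nu=0$, \eqref{eq:exponents} implies $j\leq|\beta|$ and $|\alpha|\leq(1-1/M)|\beta|$. Thus the solution in Theorem \ref{th:existence} is $v=U(D',x'')\phi$ for an extension symbol $U$.

\begin{proposition}\label{prop:symbols}
Every polynomial with principal part $P_m$ has an extension symbol if and only if $P_m-1$ has one. For $n\leq2$ this is equivalent to weak degeneracy on $Z$.
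\end{proposition}

\begin{proof}
Let $U$ be an extension symbol for $P_m-1$, and let $U_j$ be the sum of its terms with $|\gamma|-|\alpha|=mj$. In these terms $|\gamma|\leq mj/(1-\rho)$. So $U_j$ is a polynomial, $U_0=1$, and by homogeneity $P_m(z,D'')U_{j+1}=U_j$. In $(P_m-P)(z,D'')^jU_j$ the coefficients are exponentially bounded in $j$, and all terms satisfy $|\alpha|+j\leq|\gamma|\leq mj/(1-\rho)$. Hence the sum over $j$ of these polynomials is an extension symbol for $P$.

Now let $n=2$, write $U_1=\sum_\gamma p_\gamma(z)(ix'')^\gamma/\gamma!$, and put $F=\sum_\gamma p_\gamma(z)w^{-\gamma}$. The equation $P_m(z,D'')U_1=1$ says that every monomial of $P_m(z,w)F-1$ contains a strictly positive power of $w_1$ or of $w_2$. Multiplication by a high power of $w_1w_2$ gives \eqref{eq:identity} with $h=1$. For $n=1$ the same argument applies with $\theta_2=0$. The reverse implication was noted above.
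\end{proof}

\begin{remark}\label{rem:open}
For $2\leq l\leq d-2$ and $m\geq3$ we have not obtained an explicit condition on $P_m$ which is equivalent to Theorem \ref{th:characterization} (v). For $Z=\Char(P)$, the arguments above show that (v) holds if $P_m$ is weakly degenerate and fails if $P_m$ is obstructed, but we do not claim that these alternatives are exhaustive. Note also that our characterizations concern principal parts. An obstructed $P_m$ has tube solutions for special lower order terms; for example, $P_m(D)\phi(x')=0$ for all $\phi$.
\end{remark}

\section{$P$-convexity for supports for operators which are weakly degenerate at their characteristics}\label{sec:convexity}

An open set $X\subset\R^d$ is \emph{$P$-convex for supports} if for each compact $K\subset X$ the functions $\varphi\in\mathscr{D}(X)$ with $\supp\check P(D)\varphi\subset K$ have their supports in one compact subset of $X$. Equivalently, $\supp\varphi$ and $\supp\check P(D)\varphi$ always have the same distance from $X^c$ \cite[Theorem 10.6.3]{Hor2}. The boundary distance $d_X=\dist(\cdot,X^c)$ satisfies the \emph{minimum principle} in an affine subspace $F$ if for each compact $K\subset F\cap X$ its minimum over $K$ is attained on the boundary of $K$ in $F$.

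In \cite[Theorem 14]{CK} the minimum principle is derived from $P$-convexity by means of tube solutions. We use instead solutions which are local in $x'$ and global in $x''$, and which exist far more often. Semi-global zero solutions were used for the same purpose by Persson \cite{Persson} for operators of principal type.

\begin{proposition}\label{prop:semiglobal}
Let $B\subset\R^l$ be an open ball with normal $N$ at $p\in\partial B$, and let $P$ be weakly degenerate at $N$. There is $\delta>0$ such that for each $0<t<\delta$ there is $v_t\in\mathscr{E}_P(B_l(p,\delta)\times\R^n)$ with $v_t(p,0)\neq0$ and $v_t(x)=0$ for $\dist(x',B)>t$.
\end{proposition}

\begin{proof}
Let $h$ be a multiplier of degree $\nu$ with $h(N)\neq0$. We claim that there are functions $g_k$, holomorphic in a fixed complex neighborhood of $p$, such that $g_k$ vanishes to order $\nu k$ on $\partial B$ and
\begin{equation}\label{eq:CK}
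g_0=1,\qquad h(D')g_{k+1}=g_k,\qquad|g_k|\leq C^{k+1}/(\nu k)!.
\end{equation}
For $\nu=0$ take $g_k=h^{-k}$. For $\nu\geq1$ the sphere $\partial B$ is non-characteristic for $h(D')$ at $p$. We define the germs $g_{k+1}$ successively by the Cauchy-Kovalevskaya Theorem with zero Cauchy data on $\partial B$, so that each step raises the order of vanishing by $\nu$. By the same theorem, the equation
\[h(D')G-\lambda\,\partial_\sigma^\nu G=(1-\sigma)^{-1}\]
has a holomorphic solution $G(x',\sigma,\lambda)$ near $(p,0,0)$ with zero Cauchy data for $x'\in\partial B$. By uniqueness and induction, the coefficient of $\lambda^k$ in $G$ is $(\nu k)!\,(1-\sigma)^{-\nu k-1}g_{k+1}(x')$. Cauchy's estimates in $\lambda$, at $\sigma=0$, prove the claim.

By \eqref{eq:CK}, the sequence $(g_k)$ satisfies \eqref{eq:chain} near $p$ with $s=1$. Proposition \ref{prop:construction} shows that $g=1+\sum_{j\geq1}c_j(D')g_{Lj}$ converges uniformly near $p$. Since $\deg c_j<\nu Lj$, we have $g(p)=1$. Choose $\delta$ so small that all this holds on $B_l(p,2\delta)$ and that $\operatorname{Re}g>0$ there.

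Let $1<s<s_0$ and $0\leq\chi\in G^s(\R^l)$ with $\chi(0)>0$ and $\supp\chi\subset B_l(0,t)$. On $B_l(p,\delta)$ put $\phi_k=\chi*(\mathbf{1}_Bg_k)$. Because $D^\alpha(\mathbf{1}_Bg_k)=\mathbf{1}_BD^\alpha g_k$ for $|\alpha|\leq\nu k$, we have $h(D')\phi_{k+1}=\phi_k$. The estimate in \eqref{eq:chain} follows from \eqref{eq:CK} by letting all derivatives act on $\chi$. The corresponding solution $v_t$ vanishes for $\dist(x',B)>t$, and \eqref{eq:trace} gives $v_t(\cdot,0)=\chi*(\mathbf{1}_Bg)$, which has positive real part at $p$.
\end{proof}

\begin{theorem}\label{th:convexity}
Let $P$ be weakly degenerate at every $N\in Z\setminus\{0\}$. If $X$ is $P$-convex for supports, then $d_X$ satisfies the minimum principle in every affine subspace parallel to $Z^\perp$.
\end{theorem}

\begin{proof}
Suppose not. After a translation there is a compact $K\subset\R^n$ with $0\in K$ and $\{0\}\times K\subset X$, such that $d_X(0,\cdot)$ attains its minimum $\epsilon$ over $K$ at $0$ and is larger than $\epsilon$ on $\partial K$. Choose $p\notin X$ with $|p|=\epsilon$. Since $|p-x|\geq\epsilon$ for all $x\in Z^\perp$ near $0$, we have $p\in Z$. Let $B=B_l(p/2,\epsilon/2)$, and let $\delta$ and $v_t$ be given by Proposition \ref{prop:semiglobal} for $\check P$.

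Choose $\chi_1\in\mathscr{D}(B_l(p,\delta))$ equal to $1$ near $p$, and $\chi_2\in\mathscr{D}(\operatorname{int}K)$ equal to $1$ near $\{x''\in K\colon d_X(0,x'')=\epsilon\}$. Let $\varphi_t=\chi_1(x')\chi_2(x'')v_t$ and $B^t=\{x'\colon\dist(x',B)\leq t\}$. Then $p\in\supp\varphi_t\subset B^t\times K$ and
\[\supp\check P(D)\varphi_t\subset K_t:=\big((B^t\cap\supp\nabla\chi_1)\times K\big)\cup\big(B^t\times\supp\nabla\chi_2\big).\]
We have $\overline B\setminus\{p\}\subset B_l(0,\epsilon)$ and $B_l(0,\epsilon)\times K\subset X$, and $d_X(0,\cdot)>\epsilon$ on $\supp\nabla\chi_2$. Hence $K_0\subset X$, and the compact sets $K_t$ decrease to $K_0$ as $t\to0$.

Let $\psi_t$ be the translate of $\varphi_t$ by $-2tp/\epsilon$. For small $t$ its support lies in $\overline{B_l(0,\epsilon-t)}\times K\subset X$, and $\supp\check P(D)\psi_t$ stays in a fixed compact subset of $X$. But $\supp\psi_t$ contains $p-2tp/\epsilon$, which tends to $p\notin X$. This contradicts $P$-convexity.
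\end{proof}

By \cite[Theorem 1]{Kalmes19}, the minimum principle in all translates of $Z^\perp$ implies $P$-convexity for supports whenever $\Char(P)\subset Z$. Together with Example \ref{ex:weak} (iii) we obtain the following.

\begin{corollary}\label{cor:convexity}
Let $\Char(P)=Z$ be a subspace, and let $P$ be weakly degenerate at every $N\in Z\setminus\{0\}$. This holds if $P$ is weakly degenerate on $Z$, and also if $P_m$ vanishes to constant order on $Z\setminus\{0\}$. Then an open set $X$ is $P$-convex for supports if and only if $d_X$ satisfies the minimum principle in every affine subspace parallel to $Z^\perp$.
\end{corollary}

For instance, the corollary applies to $\xi_d(\xi_1^2+\cdots+\xi_d^2)-1$, which has no tube solution. Linearity of the characteristic cone alone does not suffice, as we show next.

\begin{example}\label{ex:convexity}
Let $P(\xi)=\xi_3(\xi_2+i\xi_3)-1$ on $\R^3$ and $X=\R^3\setminus\R e_2$. Then $\Char(P)=\{\xi_3=0\}$, and $d_X(x)=(x_1^2+x_3^2)^{1/2}$ violates the minimum principle on $e_1+\R e_3$. We claim that $X$ is $P$-convex for supports. Since $\check P=P$ and $x_1$ is only a parameter, it suffices to show that $u=0$ whenever $u(x_2,x_3)$ is a smooth zero solution in a strip $|x_3|\leq t$ which vanishes for $|x_2|\geq R$.

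Let $\hat u(z,x_3)$ be the Fourier-Laplace transform in $x_2$. For $w\in\C\setminus\{0\}$ and $z=1/w-iw$ the equation reads $(D_3-w)(D_3-i/w)\hat u=0$. So the holomorphic function
\[c(w)=e^{-iwx_3}(D_3-i/w)\hat u(1/w-iw,x_3)\]
is independent of $x_3$. Taking $x_3=\pm t$ we find $|e^{-Rw}c(w)|\leq Ce^{-t|\operatorname{Im}w|}$ for $\operatorname{Re}w\geq1$. A bounded holomorphic function on a half plane which decays exponentially along the boundary is zero. Hence $c\equiv0$. Since $w$ and $i/w$ give the same $z$, we conclude $(w-i/w)\hat u=0$, and thus $u=0$.
\end{example}

\section{$P$-Runge pairs for operators with a single characteristic direction}\label{sec:Runge}

Open sets $X_1\subset X_2$ form a \emph{$P$-Runge pair} if the restrictions of $\mathscr{E}_P(X_2)$ are dense in $\mathscr{E}_P(X_1)$. We use two results of Kalmes. First, let $X_2$ be $P$-convex for supports. By \cite[Theorem 6]{Kalmes21}, $X_1$ is $P$-convex for supports and $X_1,X_2$ is a $P$-Runge pair if and only if
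\begin{equation}\label{eq:Runge}
\forall\,\varphi\in\mathscr{D}(X_2)\colon\quad\supp\check P(D)\varphi\subset X_1\ \Rightarrow\ \supp\varphi\subset X_1.
\end{equation}
Second, let $\Char(P)=\R e_1$ and let both sets be $P$-convex for supports. By \cite[Theorem 1]{Kalmes21}, they form a $P$-Runge pair provided that
\begin{enumerate}
\item[(R)] there is no characteristic hyperplane $H$ for which $X_2$ contains a compact connected component of $H\setminus X_1$.
\end{enumerate}
The necessity of (R) was known under hypothesis \eqref{eq:degenerate}; see \cite[Theorem 2]{Kalmes21} and \cite[Theorem 33]{CK}. We determine its exact range.

\begin{theorem}\label{th:Runge}
Let $d\geq2$ and let the real zero set of the homogeneous polynomial $P_m$ be $\R e_1$. Then the following are equivalent.
\begin{enumerate}[{\upshape(i)}]
\item $P_m$ has no non-constant elliptic factor.
\item For every $P$ with principal part $P_m$, open sets $X_1\subset X_2$ which are $P$-convex for supports form a $P$-Runge pair if and only if {\upshape(R)} holds.
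\end{enumerate}
\end{theorem}

\begin{proof}
A factor of $P_m$ is elliptic precisely when it does not vanish at $e_1$. Thus (i) is condition (a) of Lemma \ref{lem:dichotomy} for $Z=\R e_1$.

Assume (i), and suppose that (R) fails, say for $H=\{x_1=0\}$. A compact component of a locally compact space has a neighborhood base of compact open sets. So there is a non-empty compact set $K\subset X_2$ which is a relatively open subset of $H\setminus X_1$. Choose $\chi\in\mathscr{D}(\R^{d-1})$ with $\{0\}\times\supp\chi\subset X_1\cup K$ and $\chi(x'')=1$ near $K$. Then $\{0\}\times\supp\nabla\chi\subset X_1$. By Theorem \ref{th:existence} there is $v\in\mathscr{E}_{\check P}(\R^d)$ with support $\{|x_1|\leq\epsilon\}$. For small $\epsilon$, the function $\varphi=\chi(x'')v$ belongs to $\mathscr{D}(X_2)$, $\supp\check P(D)\varphi\subset X_1$, and $K\subset\supp\varphi$. This violates \eqref{eq:Runge}, which proves (ii).

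If (i) fails, $P_m$ is obstructed. Let $P=P_m-1$, so that $\pm\check P=P_m-(-1)^m$. By Lemma \ref{lem:moments} and Proposition \ref{prop:obstruction}, applied to translates, there is $T>1$ such that every $u\in\mathscr{E}_{\check P}(\R\times B_{d-1}(0,T))$ which vanishes for $|x_1|\geq1$ vanishes for $|x''|<1$. Let
\[X_2=\{x\colon|x_1|<1\},\qquad X_1=\{x\in X_2\colon|x''|>T\}.\]
The set $X_2$ is convex, hence $P$-convex for supports. If $\varphi\in\mathscr{D}(X_2)$ and $\supp\check P(D)\varphi\subset X_1$, then $\check P(D)\varphi=0$ on $\{|x''|<T'\}$ for some $T'>T$, and so $\varphi=0$ on $\{|x''|<1\}$. Every characteristic hyperplane meets the latter set. Therefore $\varphi=0$ on $\{|x''|<T'\}$ by Holmgren's Theorem in the form \cite[Theorem 8.6.8]{Hor1}. Thus \eqref{eq:Runge} holds although (R) does not, and (ii) fails.
\end{proof}

An example satisfying (i) but not \eqref{eq:degenerate} is the irreducible polynomial $\xi_1^2(\xi_2^2+\xi_3^2)+\xi_2^4+\xi_3^4$.

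We close with closed sets $F_1\subset F_2$. They form a $P$-Runge pair for smooth Whitney jets if the jets on $F_2$ annihilated by $P(D)$ restrict to a dense subspace of those on $F_1$. By \cite[Theorem 5]{CKjets} this holds if and only if
\begin{equation}\label{eq:jets}
\forall\,u\in\mathscr{E}'(\R^d)\colon\quad\supp u\subset F_2,\ \supp\check P(D)u\subset F_1\ \Rightarrow\ \supp u\subset F_1.
\end{equation}
Let $P$ be orthogonally degenerate on $Z=\Char(P)$. Tube solutions show that for such a pair, $F_2$ contains no bounded component of any set $(B(x,\epsilon)+Z^\perp)\setminus F_1$ \cite[Theorem 26]{CK}. According to \cite[Conjecture 30]{CK}, this condition is also sufficient when $P$ is hypoelliptic. The following example refutes the conjecture.

\begin{example}\label{ex:heat}
Let $\check P(D)=\partial_t-\partial_x^2$ on $F_2=\R^2$. Let $(q_j)_{j\in\N}$ enumerate $\mathbb{Q}\cap(0,1)$, and for $0\leq t\leq1$ put
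\[f_k(t)=1+\sum_{j\leq k,\ q_j\leq t}2^{-j},\qquad f=\lim_{k\to\infty}f_k.\]
The convergence is uniform, and $f$ is increasing with jumps exactly at the $q_j$. We define
\[F_1=\big(\{0,1\}\times[-2,2]\big)\cup\overline{\{(t,\pm f(t))\colon0\leq t\leq1\}}.\]

We first show that for every open interval $I$, each component $G$ of $(I\times\R)\setminus F_1$ is unbounded. Being open, $G$ contains a point $(t,x)$ with irrational $t$. If $t\notin(0,1)$ or $|x|>f(t)$, then $G$ contains a half line. Otherwise $G$ contains $J\times\{0\}$, where $J=I\cap(0,1)$. Choose $t_1<q<t_2$ in $J$ with $q$ rational and $t_1,t_2$ irrational, and choose $x_0$ with $f(q-)<x_0<f(q)$. The sets $\{t_2\}\times[0,x_0]$, $[t_1,t_2]\times\{x_0\}$ and $\{t_1\}\times[x_0,\infty)$ avoid $F_1$, so they lie in $G$.

It remains to see that \eqref{eq:jets} fails. On $\{0<t<1,\ |x|<f_k(t)\}$ let $u_k$ solve the heat equation with initial values $\cos(\pi x/2)$ and zero lateral values, restarting at each of the finitely many jumps of $f_k$ from the current state extended by zero. Put $u_k=0$ elsewhere. Then $u_k$ is continuous for $0<t<1$. Hence $\check P(D)u_k$ is supported in the union of $\{0,1\}\times[-2,2]$ and the closures of the graphs of $\pm f_k$. By the maximum principle, $0\leq u_k\leq1$, and $u_k\geq e^{-\pi^2t/4}\cos(\pi x/2)$ on $(0,1)\times(-1,1)$. Let $u$ be the weak$^*$ limit in $L^\infty$ of a subsequence. Then $u$ has compact support, $\supp\check P(D)u\subset F_1$, and $\supp u$ contains $[0,1]\times[-1,1]$, which is not contained in $F_1$.
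\end{example}

\appendix
\section{Weakly degenerate and obstructed polynomials}\label{appendix}

Here we prove Lemma \ref{lem:dichotomy}. We use three standard facts from algebraic geometry.
\begin{enumerate}[(1)]
\item Under a dominant morphism from an irreducible variety to $\mathbb{P}^r$, $r\geq2$, the preimage of a general line is irreducible (Bertini's Theorem, \cite[Theorem 3.3.1]{Lazarsfeld}).
\item A separated one-dimensional scheme of finite type over $\C$ without complete irreducible components is affine \cite[Exercise IV.1.4]{Hartshorne}.
\item On a noetherian affine scheme, the higher \v{C}ech cohomology of a quasi-coherent sheaf with respect to an affine open cover vanishes \cite[Theorems III.3.5 and III.4.5]{Hartshorne}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
If (b) holds, $P$ is weakly degenerate by Example \ref{ex:weak} (i). Assume (a). For $n=1$ it says that $P_m=c\xi_2^m$, so let $n\geq2$. We claim that for general $\theta$ and each irreducible factor $H$ of $P_m$, we have $H^\theta\neq0$ and every component of the projective plane curve $\{H^\theta=0\}$ contains $p=[1:0:0]$. This is clear if $n=2$ or if $H$ does not depend on $z$. Otherwise, the projection $\{H=0\}\setminus\{[e_1]\}\to\mathbb{P}^{n-1}$ is dominant. By (1), $\{H^\theta=0\}\setminus\{p\}$ is irreducible for general $\theta$. Hence the curve $\{H^\theta=0\}$ is irreducible, and it contains $p$ because $H(e_1)=0$. This proves the claim.

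Let $\mathscr{R}=\C[z,w_1,w_2]/(P_m^\theta)$. By the claim and (2), $\operatorname{Proj}\mathscr{R}\setminus\{p\}$ is affine. We apply (3) to the sheaf $\mathscr{O}(-2)$ and the cover $\{w_1\neq0\}$, $\{w_2\neq0\}$. This gives $k\in\N$ and $b_1,b_2\in\mathscr{R}$ with
\[\frac1{w_1w_2}=\frac{b_1}{w_2^k}+\frac{b_2}{w_1^k}\quad\text{in }\mathscr{R}_{w_1w_2}.\]
Multiplying by $(w_1w_2)^{\kappa+1}$ with $\kappa$ large, we obtain \eqref{eq:identity} with $h=1$.

Suppose that (a) fails, and let $H$ be a factor of $P_m$ of degree $k\geq1$ with $H(e_1)\neq0$. The roots $z_1(\xi''),\ldots,z_k(\xi'')$ of $H(\cdot,\xi'')$ satisfy $|z_j(\xi'')|\leq C|\xi''|$ on $\C^n$. By Newton's identities, $f_\alpha=\frac1k\sum_jz_j^\alpha$ is a homogeneous polynomial of degree $\alpha$, and Cauchy's estimates give $\|f_\alpha\|\leq C_0^\alpha$. The function $f=\frac1k\sum_je^{-ix_1z_j(\xi'')}$ is annihilated by $P_m(-D_1,\xi'')$. So $P_m$ is obstructed.

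Finally, suppose that (b) fails; then $m\geq2$. It suffices to find a linear map $\Lambda\colon\C^n\to\C^l$ with $P_m(\Lambda\xi'',\xi'')\equiv0$, since we can then take $f=e^{-i\langle x',\Lambda\xi''\rangle}$. If $n=1$, the polynomial $P_m(\cdot,1)$ is not constant. It has a zero $z_0$, and we put $\Lambda\xi_d=\xi_dz_0$. If $m=2$, write $P_2=\langle z,A\xi''\rangle+q(\xi'')$ with a linear map $A$ and a quadratic form $q$. The failure of (b) means that $q$ vanishes on $\ker A$. Thus $q$ lies in the ideal generated by the components of $A\xi''$, that is, $q(\xi'')=-\langle\Lambda\xi'',A\xi''\rangle$ for a linear map $\Lambda$. This map has the required property.
\end{proof}

\end{document}
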